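\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bdy}{\partial}
\newcommand{\vol}{{\rm{vol}}}
\newcommand{\GL}{{\rm{GL}}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calA}{\mathcal{A}}

\begin{document}

\title{Convex bridge spectra of hyperbolic knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The bridge spectrum of a knot in $S^3$ is the list of its genus $g$ bridge numbers, for $g=0,1,2,\dots$. Satellite knots are known to have spectra with any number of large gaps, and hyperbolic knots have been found with two. We show that every convex sequence $\beta_0>\beta_1>\dots>\beta_m=1$ of integers is exactly the bridge spectrum of infinitely many hyperbolic knots. In particular, a hyperbolic knot can have arbitrarily many gaps of arbitrarily large size. Our knots have tunnel number $m$, and their volumes are at most a universal constant times $m$, whatever the sizes of the $\beta_g$.
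\end{abstract}

\maketitle

\section{Introduction}\label{sec:Intro}

A basic way to measure a knot $K\subset S^3$ is to ask how efficiently it can be placed with respect to a Heegaard surface. Following Doll~\cite{Doll}, the \emph{genus $g$ bridge number} $b_g(K)$ is the least $b\geq 1$ such that a genus $g$ Heegaard surface cuts $K$ into $b$ trivial arcs on each side. The sequence
\[ b_0(K),\ b_1(K),\ b_2(K),\ \dots \]
is the \emph{bridge spectrum} of $K$~\cite{Zupan}, and its first term is the classical bridge number. Tubing along a bridge trades that bridge for a handle, so the spectrum decreases strictly until it reaches $1$. It has a \emph{gap} at $g$ if $b_{g-1}(K)-b_g(K)\geq 2$, and we call this difference the \emph{size} of the gap. A gap means that some genus $g$ surface is more efficient than any obtained by tubing a surface of lower genus.

Few spectra are known exactly. By work of Tomova~\cite{Tomova}, a knot with a bridge sphere of sufficiently high distance has no gaps. Torus knots have at most one. Zupan~\cite{Zupan} computed the spectra of many iterated torus knots and found that they can have any number of gaps. He asked which sequences are bridge spectra, and whether multiple gaps also occur for hyperbolic knots. Johnson and Thompson~\cite{JT}, and Minsky, Moriah, and Schleimer~\cite{MMS}, produced knots whose last gap is arbitrarily large. Bowman, Taylor, and Zupan~\cite{BTZ} then found hyperbolic twisted torus knots with two arbitrarily large gaps. To our knowledge, two has remained the record for hyperbolic knots.

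One may also ask what a spectrum costs in volume. Purcell and Zupan~\cite{PZ} showed that for each fixed $g$, the number $b_g$ is unbounded on a family of hyperbolic knots of bounded volume. Both \cite{BTZ} and \cite{PZ} obtain their higher genus estimates from a theorem of Baker, Gordon, and Luecke~\cite{BGL}, which gives a linear rate of growth but not an exact value. This leaves the following.

\begin{question}\label{mainQ}
Can the bridge spectrum of a hyperbolic knot have arbitrarily many gaps of arbitrarily large size? More generally, which sequences are spectra of hyperbolic knots, and how much volume do they require?
\end{question}

We answer the first part, and we answer the second part for all convex sequences. Here a sequence of integers $\beta_0>\beta_1>\dots>\beta_m=1$ is \emph{convex} if the differences $d_i=\beta_{i-1}-\beta_i$ satisfy $d_1\geq d_2\geq\dots\geq d_m$.

\begin{theorem}\label{thm:Main}
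There is a universal constant $C$ with the following property. For any $m\geq 1$ and any convex sequence $\beta_0>\dots>\beta_m=1$, there are infinitely many hyperbolic knots $K\subset S^3$ such that
\begin{enumerate}
\item $b_g(K)=\beta_g$ for every $0\leq g\leq m$,
\item $K$ has tunnel number $m$, and
\item $\vol(K)<Cm$.
\end{enumerate}
\end{theorem}

Taking $\beta_g=1+(m-g)N$ gives the following.

\begin{corollary}\label{cor:Gaps}
For any $m\geq 1$ and $N\geq 2$, there is a hyperbolic knot of volume less than $Cm$ whose bridge spectrum has exactly $m$ gaps, each of size $N$.
\end{corollary}

The volume bound is sharp up to the constant. Any knot satisfying~(1) has an exterior of Heegaard genus at least $m$, and by work of J{\o}rgensen and Thurston, volume is at least a universal multiple of Heegaard genus (see~\cite{KR}).

The knots are obtained from a connected sum of $m$ torus knots by twisting along $2m-1$ curves. These curves can be placed on an efficient bridge surface of each genus, so twisting preserves the upper bounds on all the $b_g$ at once. As in~\cite{PZ}, we control the volume by exhibiting the knots as Dehn fillings of one parent link. The lower bounds are algebraic. For each $g$ we find a finite quotient of the knot group that certifies the value of $b_g$, and we twist by amounts that this quotient cannot see.

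The algebra combines two older ideas. Reflection quotients have long been used to bound the classical bridge number~\cite{BZ,BBK}; see also~\cite{Cornwell} for representations in which the meridian acts as a pseudo-reflection. Fox calculus with matrix coefficients was used by Lustig and Moriah~\cite{LM} to bound tunnel numbers. We count cocycles for pseudo-reflection representations, and we let the dimension of the representation vary with $g$.

Theorem~\ref{thm:Main} does not classify all bridge spectra. We make no claim about sequences that are not convex, and Remark~\ref{rem:Convex} explains why our method does not reach them.

\section{Preliminaries}\label{sec:Prelim}

All 3--manifolds are orientable. We write $N(\cdot)$ for a regular neighborhood and $E(L)$ for the exterior of a link $L$. A collection of arcs in a handlebody is \emph{trivial} if the arcs are simultaneously parallel into the boundary. For $b\geq 1$, a \emph{$(g,b)$-surface} for a knot $K$ is a genus $g$ Heegaard surface of $S^3$ that cuts $K$ into $b$ trivial arcs on each side. Some authors set $b_g(K)=0$ when $K$ lies on a genus $g$ Heegaard surface. This affects only terms of the spectrum that equal $1$ in our convention. The \emph{tunnel number} $t(K)$ is one less than the Heegaard genus of $E(K)$.

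We use four standard facts about these surfaces.
\begin{enumerate}
\item[(B1)] Let $\Sigma_i$ be a $(g_i,b_i)$-surface for $K_i$, for $i=1,2$. Form $K_1\#K_2$ by removing a small ball about a point of each $\Sigma_i\cap K_i$ and gluing so that the surfaces match. Then $\Sigma_1\#\Sigma_2$ is a $(g_1+g_2,\,b_1+b_2-1)$-surface for $K_1\#K_2$.
\item[(B2)] Let $c$ be a simple closed curve in $\Sigma-K$, where $\Sigma$ is a $(g,b)$-surface. Then $1/\nu$ surgery on $c$, relative to the framing given by $\Sigma$, amounts to cutting along $\Sigma$ and regluing by a power of a Dehn twist. Both sides remain handlebodies containing $b$ trivial arcs.
\item[(B3)] If $K$ has a $(g,b)$-surface, then $\pi_1(E(K))$ is generated by $b$ meridians and $g$ other elements.
\item[(B4)] If $K$ has a $(g,1)$-surface, then $t(K)\leq g$. The group $\pi_1(E(K))$ is always generated by $t(K)+1$ elements.
\end{enumerate}

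We also use the following results of Thurston~\cite[Chapters 5 and 6]{ThurstonNotes}, \cite{ThurstonBAMS}. Here $M$ is a compact 3--manifold whose boundary is a nonempty union of tori.
\begin{enumerate}
\item[(T1)] If $M$ is irreducible, contains no essential torus, and is not Seifert fibered, then its interior is hyperbolic of finite volume.
\item[(T2)] Suppose $M$ is hyperbolic, and fill some of its cusps. Outside a finite set of slopes on each of these cusps, the result is hyperbolic. Its volume is less than $\vol(M)$, and tends to $\vol(M)$ as all the slopes tend to infinity.
\item[(T3)] The simplicial volume $\|M\|$ is at most the number of tetrahedra in any triangulation of $M$, and does not increase under Dehn filling. If $M$ is hyperbolic, then $\vol(M)=v_3\|M\|$, where $v_3$ is the volume of the regular ideal tetrahedron.
\end{enumerate}

Finally, let $\rho\colon G\to\GL_n(\FF)$ be a representation of a group over a field. A \emph{cocycle} is a map $u\colon G\to\FF^n$ with $u(hh')=u(h)+\rho(h)u(h')$. Equivalently, $(u,\rho)$ is a homomorphism to the affine group $\FF^n\rtimes\GL_n(\FF)$. Cocycles form a vector space, and a cocycle is determined by its values on a generating set. If $G$ is an amalgamated product, then cocycles on the factors that agree on the amalgamated subgroup extend to $G$.

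\section{Knot and link descriptions}\label{sec:Links}

From now on, fix a convex sequence $\beta_0>\dots>\beta_m=1$ with differences $d_1\geq\dots\geq d_m\geq 1$. Thus
\[ \beta_g=1+\sum_{i>g}d_i. \]
In this section we build a knot $K_0$ and a link $\calL$ containing it, and we prove the upper bounds in Theorem~\ref{thm:Main}.

\begin{definition}\label{def:Parameters}
Set $p_i=d_i+1$, and fix a prime $s\geq p_1+3$. For each $i$, use the Chinese remainder theorem to choose a positive integer $q_i$ such that
\begin{itemize}
\item $q_i\equiv 1 \pmod{p_i}$, and
\item $q_i$ is divisible by every prime that is at most $s$ and does not divide $p_i$.
\end{itemize}
Let $J_i$ be the $(p_i,q_i)$ torus knot.
\end{definition}

Note that $s$ divides $q_i$, so $q_i\geq p_i+3$. Also, $q_i$ is even whenever $p_i$ is odd. The congruence is used in this section, and the divisibility condition in the next.

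\subsection{One torus knot}
We drop the subscript $i$ for the moment. Let $U$ be an unknotted solid torus with boundary $T$. Place $J$ on $T$ so that it crosses the boundary of a meridian disk $D$ of $U$ in $p$ equally spaced points. Since $q\equiv 1\pmod p$, following $J$ once around $U$ leads from each of these points to an adjacent one. Let $e$ be such a subarc of $J$, and let $e'$ be the rest of $J$. Let $\tau\subset\bdy D$ be an arc that joins the ends of $e$ and has interior disjoint from $J$.

The ball $B=N(\tau)$ meets $J$ in two trivial arcs. We continue to write $e$ and $e'$ for the two arcs of $J$ outside $B$.

\begin{lemma}\label{lem:Block}
The ball $B$ has the following properties.
\begin{enumerate}
\item The boundary of $B\cup N(e)$ is a $(1,1)$-surface for $J$.
\item There is a ball $B'$, meeting $B$ in a disk disjoint from $J$, such that the boundary of $B\cup B'$ is a $(0,p)$-surface for $J$.
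\end{enumerate}
\end{lemma}

\begin{proof}
The curve $e\cup\tau\subset T$ is a longitude of $U$, so it is unknotted. We may identify $B\cup N(e)$ with $A\times[-1,1]$, where $A=A\times\{0\}$ is an annular neighborhood of this curve in $T$. The knot meets this solid torus in a single arc lying in $A$, and such an arc is trivial. The arc $e'$ lies in the annulus $\overline{T-A}$. Since the core of this annulus is a longitude of $U$, the annulus is boundary parallel in the solid torus complementary to $A\times[-1,1]$. So $e'$ is trivial there, proving~(1).

For (2), enlarge $D$ slightly to a disk $D^+$ containing the $p$ points in its interior. The knot $J$ is a closed $p$-braid, and it meets a thin ball $D^+\times I$ in $p$ straight arcs. The boundary of this ball is the usual bridge sphere of a closed braid. We may take $B=D_\tau\times I$, where $D_\tau$ is a disk neighborhood of $\tau$ in $D^+$ that meets $\bdy D^+$ in an arc. Let $B'$ be the rest of $D^+\times I$.
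\end{proof}

\subsection{The connected sum}
Orient each $J_i$, and let $B_i,e_i,e_i'$ be as above. Call the terminal point of $e_i'$ the \emph{entrance} of $B_i$, and the initial point of $e_i'$ the \emph{exit}. Form
\[ K_0=J_1\#\cdots\#J_m \]
as follows. For $i<m$, remove small balls about the exit of $B_i$ and the entrance of $B_{i+1}$. Glue the resulting spheres so that the hemispheres inside $B_i$ and $B_{i+1}$ are matched. We call the glued spheres \emph{summing spheres}.

The balls $B_i$ combine to a single ball, which from now on is denoted $B$. It meets $K_0$ in $k=m+1$ trivial arcs. The arcs of $K_0$ outside $B$ are $e_1,\dots,e_m$ and one further arc $e_0$, assembled from the $e_i'$. Label the points of $K_0\cap\bdy B$ as $w_1,\dots,w_{2k}$ in order along $K_0$, starting with the entrance of $B_1$. Then the arcs inside $B$ join $w_{2i-1}$ to $w_{2i}$, the arc $e_i$ joins $w_{2i}$ to $w_{2i+1}$ for $1\leq i\leq m$, and $e_0$ joins $w_{2k}$ to $w_1$.

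Let $F=\bdy B\cap E(K_0)$. This planar surface cuts $E(K_0)$ into a piece $V_1$ inside $B$ and a piece $V_2$ outside $B$.

\begin{lemma}\label{lem:Surfaces}
For each $0\leq g\leq m$, the knot $K_0$ has a $(g,\beta_g)$-surface $\Sigma_g$ that is obtained from $\bdy B$ by tubing along $e_1,\dots,e_g$ and replacing $m-g$ disks disjoint from $K_0$ by other disks. Moreover, $V_1$ and $V_2$ are handlebodies.
\end{lemma}

\begin{proof}
Use the surface of Lemma~\ref{lem:Block}(1) for $i\leq g$, and that of Lemma~\ref{lem:Block}(2) for $i>g$. In either case, the surface agrees with $\bdy B_i$ near the entrance and the exit. By (B1), these surfaces sum to one of genus $g$ with $1+\sum_{i>g}(p_i-1)=\beta_g$ bridges.

The piece $V_1$ is the exterior of a trivial tangle. The piece $V_2$ is the exterior of the trivial arc $e_0$ in one of the handlebodies bounded by $\Sigma_m$.
\end{proof}

\subsection{The twisting curves}
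Draw $\bdy B$ as a vertical cylinder capped at both ends, with the points $w_j$ on a vertical line and $w_j$ at height $j$. We do this so that the summing spheres meet $\bdy B$ in the horizontal circles at heights $2i+\frac32$, for $1\leq i<m$. Let $\sigma_j$ be the half twist exchanging $w_j$ and $w_{j+1}$, supported near the segment between them. Set
\[ \varphi=(\sigma_2\sigma_4\cdots\sigma_{2k-2})\circ(\sigma_3\sigma_5\cdots\sigma_{2k-3}). \]

\begin{definition}\label{def:Link}
For $2\leq j\leq 2k-2$, let $c_j\subset F$ be the image under $\varphi$ of the horizontal circle at height $j+\frac12$. Let $P=c_2\cup\dots\cup c_{2k-2}$ and $\calL=K_0\cup P$.

When $m=1$ we make one change. Then $P$ is a single curve separating $\{w_1,w_3\}$ from $\{w_2,w_4\}$. We replace it by a curve that induces the same partition, and for which attaching a 2--handle to $V_1$ along it gives the exterior of the trefoil. Such a curve exists because the trefoil is a 2--bridge knot.
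\end{definition}

The $2m-1$ curves of $P$ form a pants decomposition of $F$. The map $\varphi$ sends $w_1,\dots,w_{2k}$, in order, to
\[ w_1,\ w_3,\ w_5,\ w_2,\ w_7,\ w_4,\ \dots,\ w_{2k-1},\ w_{2k-4},\ w_{2k-2},\ w_{2k}, \]
which is to be read as $w_1,w_3,w_2,w_4$ when $k=2$. So one side of $c_j$ contains exactly the first $a$ points of odd index and the first $a'$ points of even index, where
\begin{equation}\label{eq:Partition}
a+a'=j,\qquad a-a'\in\{2,3\},\qquad a\leq k.
\end{equation}

\begin{lemma}\label{lem:Homology}
Let $V$ be $V_1$ or $V_2$. The curves of $P$, together with the meridians of the $k$ arcs whose exterior is $V$, represent primitive elements of $H_1(V)\cong\ZZ^k$. No two of these elements are equal up to sign.
\end{lemma}

\begin{proof}
Let $\alpha_i$ be the class of a small loop about $w_{2i-1}$, oriented using $\bdy B$. In either piece, $\alpha_1,\dots,\alpha_k$ are the meridians of the $k$ arcs, and they form a basis. For $i<k$, the loop about $w_{2i}$ represents $-\alpha_i$ in $V_1$ and $-\alpha_{i+1}$ in $V_2$. By~\eqref{eq:Partition}, up to sign $c_j$ represents
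\[ \alpha_{a'+1}+\dots+\alpha_a \ \text{ in } H_1(V_1),\qquad \alpha_1+(\alpha_{a'+2}+\dots+\alpha_a)\ \text{ in } H_1(V_2). \]
Each expression is a sum of at least two distinct basis elements, and it determines $a$ and $a'$, hence $j$.
\end{proof}

\begin{definition}\label{def:Knots}
For a tuple of integers $\nu=(\nu_2,\dots,\nu_{2k-2})$, let $K_\nu$ be the image of $K_0$ after $1/\nu_j$ surgery on each $c_j$, relative to the framing given by $F$.
\end{definition}

These surgeries reglue the ball $B$ by a product of Dehn twists fixing each $w_j$. Hence $K_\nu$ is again a knot in $S^3$.

\begin{lemma}\label{lem:Upper}
For every $\nu$ and every $0\leq g\leq m$, we have $b_g(K_\nu)\leq\beta_g$. Also, $t(K_\nu)\leq m$.
\end{lemma}

\begin{proof}
Fix $g$. An isotopy in $F$ moves $P$ off the disks that are replaced in Lemma~\ref{lem:Surfaces}. Then $P$ lies in $\Sigma_g-K_0$, and $F$ and $\Sigma_g$ give it the same framing. By (B2), $K_\nu$ has a $(g,\beta_g)$-surface. For the tunnel number, take $g=m$ and apply (B4).
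\end{proof}

\section{Finite quotients and lower bounds}\label{sec:Lower}

Let $G=\pi_1(E(K_0))$. It is the product of the groups $G_i=\pi_1(E(J_i))$, amalgamated over the cyclic subgroup generated by a common meridian $\mu$. For each $n$ with $1\leq n\leq d_1$, we construct a representation of $G$ of dimension $n$ with many cocycles. The main point is to make $\mu$ act in the same way in all the factors.

Write $\Delta_l(z)=1+z+\dots+z^{l-1}$.

\begin{lemma}\label{lem:Polynomials}
Let $1\leq n\leq d_1$, and set $r_i=\min(n,d_i)$. There are a finite field $\FF$ and an element $\theta\in\FF-\{0,1\}$ with the following property. For each $i$ there are monic polynomials $f_i,h_i\in\FF[z]$ of degree $r_i$ such that
\[ f_i \mid \Delta_{p_i},\qquad h_i\mid\Delta_{q_i},\qquad f_i(0)=\theta\, h_i(0). \]
\end{lemma}

\begin{proof}
We first record which complex numbers are products of $r$ distinct $l$-th roots of unity, none equal to $1$.
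\begin{itemize}
\item If $r=1$, we get every $l$-th root of unity except $1$.
\item If $2\leq r\leq l-3$, we get every $l$-th root of unity. Indeed, the sums of the $r$-element subsets of $\{1,\dots,l-1\}$ fill an interval of $r(l-1-r)+1\geq l$ consecutive integers.
\item If $r=l-1$, we get $(-1)^{l-1}$.
\item If $r=l-2$, we get $(-1)^{l-1}\zeta^{-1}$, where $\zeta$ is the omitted root.
\end{itemize}

We take $\FF$ to be the quotient of a large ring of cyclotomic integers by a prime ideal, of residue characteristic $\ell$. In $\FF$, a root of unity of order prime to $\ell$ keeps its order, and an $\ell$-th root of unity becomes $1$. For each $i$ we choose a set $Z_i$ of $r_i$ nontrivial complex $p_i$-th roots of unity, and a set $Z_i'$ of $r_i$ nontrivial complex $q_i$-th roots of unity. We let $f_i$ and $h_i$ be the reductions of the monic polynomials with these roots. It then suffices to arrange that
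\[ \textstyle\prod Z_i\,\big/\prod Z_i'=\theta \quad\text{in } \FF. \]
Since $r_i\leq q_i-4$, we can make $\prod Z_i'$ any nontrivial $q_i$-th root of unity.

Suppose $n=1$. Take $\ell>s$, and let $\theta$ be a root of unity whose order is the product of all primes up to $s$. For each $i$, write $\theta=\zeta/\zeta'$, where the order of $\zeta$ is the product of the primes dividing $p_i$, and the order of $\zeta'$ is the product of the other primes up to $s$. By Definition~\ref{def:Parameters}, $\zeta$ is a nontrivial $p_i$-th root of unity and $\zeta'$ is a nontrivial $q_i$-th root of unity. Take $Z_i=\{\zeta\}$ and $Z_i'=\{\zeta'\}$.

Suppose $n\geq 2$. Take $\ell$ to be a prime factor of $n+2$, so that $\ell\leq p_1+1<s$. Let $\omega$ be a primitive $s$-th root of unity and put $\theta=-\omega$. As $\omega$ has odd prime order in $\FF$, we have $\theta\neq 1$. Choose $Z_i'$ with product $(-1)^{p_i}\omega^{-1}$. This is a nontrivial $q_i$-th root of unity, because $s$ divides $q_i$, and $q_i$ is even if $p_i$ is odd. It remains to choose $Z_i$ with product $(-1)^{p_i-1}$ in $\FF$. There are three cases.
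\begin{itemize}
\item If $d_i\leq n$, then $r_i=p_i-1$, and we take all the nontrivial roots.
\item If $d_i=n+1$, then $r_i=p_i-2$ and $\ell$ divides $p_i=n+2$. We omit one primitive $\ell$-th root of unity.
\item If $d_i\geq n+2$, then $2\leq r_i\leq p_i-3$. So we can obtain any $p_i$-th root of unity, and $(-1)^{p_i-1}$ is one. \qedhere
\end{itemize}
\end{proof}

Set
\[ D_n=\sum_{i=1}^m\min(n,d_i). \]

\begin{lemma}\label{lem:Cocycles}
For each $1\leq n\leq d_1$, there is a representation $\rho\colon G\to\GL_n(\FF)$ over a finite field such that
\begin{enumerate}
\item $\rho(\mu)=\mathrm{diag}(\theta,1,\dots,1)$ with $\theta\neq 1$, and
\item there are $D_n$ linearly independent cocycles that vanish on $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\FF$ and $\theta$ from Lemma~\ref{lem:Polynomials}. Fix $i$, write $p,q,r$ for $p_i,q_i,r_i$, and write $q=jp+1$. The group $G_i$ has a presentation $\langle x,y\mid x^p=y^q\rangle$ in which $xy^{-j}$ is a meridian~\cite[Chapter 3]{BurdeZieschang}. After conjugating, and inverting both generators if necessary, we may assume that $\mu=xy^{-j}$. Since $j$ is prime to $q$, there is an epimorphism
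\[ G_i\to\langle \xi,\eta\mid \xi^p=\eta^q=1\rangle,\qquad x\mapsto\xi,\quad y^j\mapsto\eta,\quad \mu\mapsto\xi\eta^{-1}. \]

We now use companion matrices, as in Levelt's description of hypergeometric groups~\cite{BH}. Let $X$ and $Y$ be the companion matrices of $f_i$ and $h_i$. Then $\Delta_p(X)=0$ and $\Delta_q(Y)=0$. In particular $X^p=Y^q=I$, so $\xi\mapsto X$ and $\eta\mapsto Y$ defines a representation of $G_i$ on $\FF^r$. The meridian acts by $R=XY^{-1}$. Because $X$ and $Y$ differ only in their last column, $R-I=(X-Y)Y^{-1}$ has rank at most one. Also $\det R=f_i(0)/h_i(0)=\theta\neq1$. Hence $R$ is conjugate to $\mathrm{diag}(\theta,1,\dots,1)$.

For $v\in\FF^r$, set $u(\xi)=Rv$ and $u(\eta)=v$. These values define a cocycle, since
\[ u(\xi^p)=\Delta_p(X)Rv=0\quad\text{and}\quad u(\eta^q)=\Delta_q(Y)v=0. \]
Moreover $u(\xi\eta^{-1})=Rv-XY^{-1}v=0$. So $G_i$ has an $r$-dimensional space of cocycles vanishing on $\mu$.

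Add a trivial summand of dimension $n-r$, and conjugate so that $\mu$ acts by $\mathrm{diag}(\theta,1,\dots,1)$. The resulting representations of $G_1,\dots,G_m$ agree on $\mu$, so they define a representation of $G$. Cocycles vanishing on $\mu$ may be chosen independently on the factors. This gives a space of dimension $\sum r_i=D_n$.
\end{proof}

Let $u_1,\dots,u_{D_n}$ be the cocycles of Lemma~\ref{lem:Cocycles}. Let $\Gamma_n$ be the image of the homomorphism
\[ \Phi_n=(u_1,\dots,u_{D_n},\rho)\colon G\to(\FF^n)^{D_n}\rtimes\GL_n(\FF). \]
This is a finite group. The representation $\rho$ and the independent cocycles $u_j$ all descend to it.

\begin{lemma}\label{lem:Count}
Let $K$ be any knot whose group maps onto $\Gamma_n$, with a meridian going to $\Phi_n(\mu)$. Then for all $g\geq 0$,
\begin{equation}\label{eq:Line}
b_g(K)\geq 1+D_n-gn.
\end{equation}
If $n=1$, then also $t(K)\geq m$.
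\end{lemma}

\begin{proof}
Write $\bar\mu=\Phi_n(\mu)$ and $b=b_g(K)$. By (B3), the group $\Gamma_n$ is generated by $b$ conjugates of $\bar\mu$ and $g$ other elements. Conjugating the whole generating set, we may assume that one of the $b$ conjugates is $\bar\mu$ itself. If $u$ is a cocycle with $u(\bar\mu)=0$, then
\[ u(h\bar\mu h^{-1})=\bigl(I-\rho(h\bar\mu h^{-1})\bigr)u(h). \]
The matrix on the right has rank one, so this value lies on a line that does not depend on $u$. Hence the cocycles vanishing on $\bar\mu$ form a space of dimension at most $(b-1)+gn$. This proves~\eqref{eq:Line}.

Now let $n=1$, so that $D_1=m$. The cocycle $h\mapsto\rho(h)-1$ does not vanish on $\bar\mu$. Thus $\Gamma_1$ has $m+1$ independent cocycles with values in $\FF$, and it needs at least $m+1$ generators. Apply (B4).
\end{proof}

Let $N_0$ be the product of the orders of $\Gamma_1,\dots,\Gamma_{d_1}$.

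\begin{corollary}\label{cor:Lower}
If $N_0$ divides every $\nu_j$, then $b_g(K_\nu)\geq\beta_g$ for $0\leq g\leq m$, and $t(K_\nu)\geq m$.
\end{corollary}

\begin{proof}
Fix $n$. The composite $\pi_1(E(\calL))\to G\to\Gamma_n$ is onto and kills the meridian of each $c_j$. The filling slope on $c_j$ is this meridian times the $\nu_j$-th power of a longitude. As $|\Gamma_n|$ divides $\nu_j$, the slope is killed too. So the composite descends to an epimorphism $\pi_1(E(K_\nu))\to\Gamma_n$ taking a meridian to $\Phi_n(\mu)$, and Lemma~\ref{lem:Count} applies.

Taking $n=1$ gives $t(K_\nu)\geq m$. For $g<m$, take $n=d_{g+1}$. By convexity, $d_i\geq n$ for $i\leq g$, and $d_i\leq n$ for $i>g$. Thus
\[ b_g(K_\nu)\geq 1+\Bigl(gn+\sum_{i>g}d_i\Bigr)-gn=\beta_g. \]
For $g=m$ there is nothing to prove.
\end{proof}

\begin{remark}\label{rem:Convex}
The right side of~\eqref{eq:Line} is an affine function of $g$. The same holds for the bound given by this cocycle count for any representation of any knot group. A maximum of affine functions is convex, so only convex spectra can be certified in this way.
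\end{remark}

\section{Proof of the main theorem}\label{sec:Proof}

We need two facts about the geometry of the link $\calL$.

\begin{proposition}\label{prop:Hyperbolic}
The link $\calL$ is hyperbolic.
\end{proposition}

\begin{proposition}\label{prop:Volume}
There is a universal constant $C$ such that $\vol(\calL)\leq Cm$.
\end{proposition}

These are proved in Sections~\ref{sec:Hyperbolic} and~\ref{sec:Volume}. Granting them, we finish the argument.

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Let every $\nu_j$ be a large multiple of $N_0$. By Lemma~\ref{lem:Upper} and Corollary~\ref{cor:Lower}, we have $b_g(K_\nu)=\beta_g$ for $0\leq g\leq m$, and $t(K_\nu)=m$.

The manifold $E(K_\nu)$ is obtained from $E(\calL)$ by filling the cusps of $P$ along the slopes $1/\nu_j$. By Proposition~\ref{prop:Hyperbolic} and (T2), the knot $K_\nu$ is hyperbolic once all the $\nu_j$ are large enough. By Proposition~\ref{prop:Volume}, we then have
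\[ \vol(K_\nu)<\vol(\calL)\leq Cm. \]
As the $\nu_j$ tend to infinity, these volumes tend to $\vol(\calL)$ without reaching it. So infinitely many of the knots $K_\nu$ are distinct.
\end{proof}

\section{The link $\calL$ is hyperbolic}\label{sec:Hyperbolic}

Let $F_0=F\cap E(\calL)$, which is a union of pairs of pants. It cuts $E(\calL)$ into two pieces. These are obtained from $V_1$ and $V_2$ by removing a groove along each curve of $P$, and we identify them with $V_1$ and $V_2$. Then
\[ \bdy V_j=F_0\cup\calA_j, \]
where $\calA_j=V_j\cap\bdy E(\calL)$ is a union of annuli. The cores of these annuli are the curves listed in Lemma~\ref{lem:Homology}. Every essential simple closed curve in $F_0$ is parallel in $F_0$ to a component of $\bdy F_0=\bdy\calA_j$.

\begin{lemma}\label{lem:Irreducible}
The surface $F_0$ is incompressible, and $E(\calL)$ is irreducible.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:Homology}, every essential simple closed curve in $F_0$ is nonzero in both $H_1(V_1)$ and $H_1(V_2)$. So $F_0$ is incompressible. The two pieces are handlebodies by Lemma~\ref{lem:Surfaces}, hence irreducible. A union of irreducible manifolds along an incompressible surface is irreducible.
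\end{proof}

\begin{lemma}\label{lem:Annuli}
Let $A\subset V_j$ be a properly embedded annulus whose boundary consists of essential curves in $F_0$. Then $A$ is parallel to an annulus $A'\subset\bdy V_j$ that lies in the union of $\calA_j$ and a collar of $\bdy F_0$ in $F_0$.
\end{lemma}

\begin{proof}
The two curves of $\bdy A$ are boundary parallel in $F_0$, so we may take the collar to contain them. They are homologous in $V_j$ up to sign. By Lemma~\ref{lem:Homology}, they are therefore parallel to boundary curves of the same component of $\calA_j$. Hence they cobound an annulus $A'$ of the stated form.

The torus $A\cup A'$ bounds a region $W$ in the handlebody $V_j$. The annulus $A$ is incompressible because its core is nonzero in homology. So $W$ is a handlebody, and hence a solid torus. The core of $A'$ is primitive in $H_1(V_j)$ by Lemma~\ref{lem:Homology}, so it generates $H_1(W)$. Thus $W$ is a parallelism between $A$ and $A'$.
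\end{proof}

\begin{lemma}\label{lem:Atoroidal}
Every incompressible torus in $E(\calL)$ is boundary parallel.
\end{lemma}

\begin{proof}
Let $S$ be such a torus. By Lemma~\ref{lem:Irreducible}, we may isotope $S$ so that each curve of $S\cap F_0$ is essential in both surfaces. The intersection is nonempty, since a handlebody contains no incompressible torus. So $F_0$ cuts $S$ into annuli, to each of which Lemma~\ref{lem:Annuli} applies.

Choose a collar of $\bdy E(\calL)$ that meets $F_0$ in a collar of $\bdy F_0$ containing $S\cap F_0$. Push the annuli into this collar along their parallelisms, innermost first. Now $S$ is an incompressible torus in a copy of $T^2\times I$, so it is boundary parallel.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Hyperbolic}]
By Lemmas~\ref{lem:Irreducible} and~\ref{lem:Atoroidal} and (T1), it suffices to show that $E(\calL)$ is not Seifert fibered. It has $2m$ boundary components. A Seifert fibered space with at least four boundary components contains an essential vertical torus, so we are done if $m\geq 2$.

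Suppose that $m=1$ and that $E(\calL)$ is Seifert fibered. The two pairs of pants in $F_0$ are essential and are not annuli, so they can be made horizontal. Then $V_1$ is the product of a pair of pants with an interval, with vertical boundary $\calA_1$. In particular the curve $P$ is primitive in $\pi_1(V_1)$, and attaching a 2--handle along it gives a solid torus. This contradicts the choice made in Definition~\ref{def:Link}.
\end{proof}

\section{Volume linear in the length of the spectrum}\label{sec:Volume}

\begin{proof}[Proof of Proposition~\ref{prop:Volume}]
Each $J_i$ lies on a torus $T_i$ that bounds two solid tori. Let $\calL^+$ be the union of $\calL$ with the cores of these $2m$ solid tori. The cores are disjoint from $B$ and from the summing spheres. Since $E(\calL)$ is a Dehn filling of $E(\calL^+)$, by (T3) it suffices to triangulate $E(\calL^+)$ with at most $C'm$ tetrahedra, for a universal $C'$.

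The exterior of the two cores belonging to $J_i$ is $T_i\times I$, and the graph $J_i\cup\tau_i$ lies in its middle level. The arc $\tau_i$ joins opposite sides of $J_i$ in $T_i$. So cutting $T_i$ along the graph gives a hexagon, whose sides are labeled by $\tau_i,e_i,e_i'$ in a pattern that does not depend on $p_i$ and $q_i$. Thus the triples $(T_i\times I,J_i,B_i)$ are all homeomorphic to one model. The homeomorphisms respect entrances and exits, and they preserve orientation after flipping the interval if necessary. When forming $K_0$ and choosing coordinates on $\bdy B$ in Section~\ref{sec:Links}, we use the same choices in each copy of the model.

Now make $P$ transverse to the summing spheres, and cut $E(\calL^+)$ along them. This gives $m$ blocks. Each block is the model with one or two balls removed, with the knot and some subarcs or components of $P$ drilled out. The map $\varphi$ is a product of two layers of disjointly supported half twists. It therefore moves heights by a bounded amount, and away from the two ends of the cylinder it commutes with translation by two. Translation by two carries one block to the next. It follows that the blocks, and the gluings between consecutive blocks, come from a finite list that does not depend on $m$ or on the $p_i$ and $q_i$. The modified curve used when $m=1$ adds one more item to this list.

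Triangulate each block on the list. For each gluing on the list, triangulate a collar that interpolates between the two triangulations of the gluing surface. Together these give a triangulation of $E(\calL^+)$ with at most $C'm$ tetrahedra. Hence
\[ \vol(\calL)=v_3\|E(\calL)\|\leq v_3\|E(\calL^+)\|\leq v_3C'm. \qedhere \]
\end{proof}

\end{document}
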